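\documentclass[reqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{prb}{Problem}
\newtheorem{que}[prb]{Question}

\numberwithin{equation}{section}

\def\J{\mathrel{\mathscr{J}}}
\def\D{\mathrel{\mathscr{D}}}
\def\R{\mathrel{\mathscr{R}}}
\def\L{\mathrel{\mathscr{L}}}
\def\H{\mathrel{\mathscr{H}}}
\def\cE{\mathcal{E}}
\def\lnor{\trianglelefteq}
\def\ol#1{\overline{#1}}
\def\ig#1{\mathsf{IG}(#1)}
\def\pre#1#2{\langle #1 \; | \; #2 \rangle}
\def\Sch{Sch\"u\-tzen\-ber\-ger }
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Free idempotent generated semigroups]%
{Free idempotent generated semigroups: \\ The classification of Sch\"utzenberger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


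\begin{abstract}
We classify the \Sch groups of free idempotent generated semigroups $\ig{\cE}$ and determine how far they are
controlled by the maximal subgroups. For finite biordered sets $\cE$ they are exactly the recursively presented
groups, and all of these occur for one finite band $U$ such that every maximal subgroup of $\ig{U}$ is free.
The divisors of a given maximal subgroup that can occur are exactly the quotients $K/L$ of recursively enumerable
subgroups; this answers all three parts of a question of Dolinka. We also give a normal form for $\ig{\cE}$ over an
arbitrary biordered set. It shows that \Sch groups divide maximal subgroups whenever $\ig{\cE}$ has no bicyclic
subsemigroup. Without this hypothesis no restriction remains: every group is a \Sch group of a free idempotent
generated semigroup all of whose subgroups are trivial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

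Let $E$ be the set of idempotents of a semigroup $T$. A pair $\{e,f\}\subseteq E$ is \emph{basic} if one of $ef,fe$
belongs to $\{e,f\}$, in which case both products are idempotent. The set $E$ with the products of basic pairs is the
\emph{biordered set} (or \emph{biorder}) $\cE$ of $T$. These partial algebras were axiomatised by Nambooripad \cite{Na}
and Easdown \cite{Ea}. Every idempotent generated semigroup with biorder $\cE$ is a quotient of the \emph{free idempotent
generated semigroup}
$$
\ig{\cE}=\pre{\ol{E}}{\ol{e}\,\ol{f}=\ol{e\cdot f}\text{ for all basic pairs }\{e,f\}},
$$
where $e\cdot f$ is the product in $\cE$.

Much of the work on these semigroups asks which groups they contain. Their maximal subgroups were once expected to be
free \cite{McE}. Brittenham, Margolis and Meakin \cite{BMM} found a counterexample, and Gray and Ru\v skuc \cite{GR}
then showed that every group occurs, and that for finite $\cE$ the maximal subgroups are exactly the finitely presented
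groups. Dolinka and Ru\v skuc \cite{DR} obtained the same groups from bands.

Maximal subgroups describe only the regular $\D$-classes, and $\ig{\cE}$ is usually far from regular. The group
attached to an arbitrary $\D$-class is its \Sch group. The study of the non-regular part in general was begun by Dolinka,
Gray and Ru\v skuc \cite{DGR}. They characterised the words that represent regular elements. They also showed that every
finitely generated subgroup of a finitely presented group $G$ is a \Sch group for a suitable finite band, which has $G$
among the associated maximal subgroups. For finite $\cE$, Yang, Dolinka and Gould \cite{YDG} described the elements of
$\ig{\cE}$ by sequences of regular elements. Dolinka \cite{Do} showed that equality of such sequences is governed by the
vertex groups of certain gain graphs, which are finitely generated subgroups of direct products of two maximal subgroups.
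He deduced that for finite $\cE$ every \Sch group is a \emph{divisor} $K/L$, $L\lnor K\leq G$, of a maximal subgroup $G$.
He asked whether this is sharp \cite[Question~1]{Do}. Does every divisor of a finitely presented group $G$ arise in this
way? Does it at least when $K$ and $L$ are finitely generated, or when $G$ is finite?

In this paper we determine what the maximal subgroups say about the \Sch groups, for finite and for infinite biorders.
The answer has three parts.

\begin{itemize}
\item[(A)] \emph{Finite biorders.} There is a finite band $U$ such that all maximal subgroups of $\ig{U}$ are free of
finite rank, while its \Sch groups are exactly the recursively presented groups, finitely generated or not. No other group
occurs for any finite biorder (Theorem \ref{thm:universal}). The divisors of a given $G$ that can occur are exactly those
with $K$ and $L$ recursively enumerable, and one finite band realises all of them (Theorems \ref{thm:UG} and
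\ref{thm:answer}). Thus the answers to the three questions above are no, yes and yes.
\item[(B)] \emph{Stable biorders.} Suppose that no two distinct comparable idempotents are $\D$-related. This holds, for
instance, for all bands and for matrix monoids over division rings. Then $\mathscr{D}=\mathscr{J}$ in $\ig{\cE}$, and every
\Sch group divides a maximal subgroup (Theorem \ref{thm:stable}). Every divisor of every group arises in this way
(Corollary \ref{cor:length2}).
\item[(C)] \emph{Arbitrary biorders.} Every group is a \Sch group of some $\ig{\cE}$ whose maximal subgroups are all
trivial (Theorem \ref{thm:unstable}).
\end{itemize}

Two general results underlie these. The first is a normal form for $\ig{\cE}$ that needs no hypothesis on $\cE$
(Section \ref{sec:nf}). For finite biorders it is due to \cite{YDG}, and a version for bands is in \cite{YG}. The proof
given here uses a quasi-order on the positions of a word in place of finiteness. As a by-product, $\ig{\cE}$ is always
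weakly abundant, which those two papers prove in their respective cases. The second is a converse to the analysis in
\cite{Do}: any system of groups, linked by any subgroups of their pairwise products, is realised by a band
(Section \ref{sec:bands}). Its building block is a variant of the band from \cite{DR}, and the band from \cite{DGR}
mentioned above is a forerunner which links two copies of one group along a common subgroup.

In Section \ref{sec:finite} we combine these results with the theorems of Higman \cite{Hi} and Mihailova \cite{Mi} to
prove (A). Classifications of a similar kind for special inverse monoids and prefix monoids were obtained in \cite{GK,DG}.
Part (C) is proved in Section \ref{sec:unstable}, and Section \ref{sec:prob} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semigroups}

Our terminology is that of \cite{Ho}. We write $x\leq_{\mathscr{R}}y$ for $x\in yT^1$, and similarly for $\L$ and $\J$.
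We use without comment that $\R$ is a left congruence, that $xst\R x$ implies $xs\R x$, and the duals of these facts.
The \emph{\Sch group} $\Gamma_x$ of an element $x\in T$ consists of the permutations of the $\H$-class $H_x$ induced by
right multiplication by those $t\in T^1$ with $H_xt\subseteq H_x$. It acts regularly on $H_x$, so it has no proper
transitive subgroup. Up to isomorphism it depends only on the $\D$-class of $x$ and is unchanged by left-right duality.
For regular $x$ it is the maximal subgroup of that $\D$-class.

\subsection{Known facts about $\ig{\cE}$}

We write $\ol{w}$ for the element of $\ig{\cE}$ represented by a word $w$ over $E$. If $T$ has biorder $\cE$, then
$\varphi:\ig{\cE}\to T$ denotes the homomorphism with $\ol{e}\varphi=e$. The following facts hold for every biordered set.

\begin{itemize}
\item[(I1)] The idempotents of $\ig{\cE}$ are the elements $\ol{e}$, $e\in E$, and its biorder is $\cE$ \cite{Ea}. Hence
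two idempotents are $\R$-related ($\L$-related) in $\ig{\cE}$ if and only if they are so in $T$. They are $\D$-related in
$\ig{\cE}$ if and only if they are joined by a \emph{chain}, that is, a sequence of idempotents whose consecutive terms are
$\R$- or $\L$-related \cite[Lemma 2.5]{DGR}.
\item[(I2)] Every regular element $x\in\ig{\cE}$ equals $\ol{e_1\dots e_n}$ for a chain $e_1,\dots,e_n$ with
$\ol{e_1}\R x\L\ol{e_n}$ \cite{FG}.
\item[(I3)] The element $\ol{w}$ is regular if and only if $w=uev$ with $e\in E$ and $\ol{ue}\L\ol{e}\R\ol{ev}$. In that
case $\ol{w}\D\ol{e}$ \cite[Theorem 3.6]{DGR}.
\end{itemize}

The next lemma is essentially \cite[Lemma 2.8]{DGR}.

\begin{lem}\label{lem:transfer}
Let $r,t\in\ig{\cE}$ with $r$ regular. Then $rt\R r$ if and only if $(rt)\varphi\R r\varphi$ in $T$. The dual statement
also holds.
\end{lem}

\begin{proof}
One direction is clear. For the other, by induction we may assume $t=\ol{a}$ with $a\in E$. Choose $k\in E$ with
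$\ol{k}\L r$. Then $ka\R k$ in $T$, say $kaz=k$. The element $k'=azk$ is an idempotent with $k'\L k$ and $ak'=k'$. So
$\{a,k'\}$ is basic and $k'\cdot a\R k'$, whence $r\ol{a}=r\ol{k'}\,\ol{a}\R r\ol{k'}=r$.
\end{proof}

Let $B$ be a band and let $D=I\times\Lambda$ be one of its $\D$-classes, a rectangular band. An element $b\in B$ is
\emph{above} $D$ if $bD\subseteq D$. Then $b(i,\lambda)=(\sigma_bi,\lambda)$ and $(i,\lambda)b=(i,\lambda\tau_b)$ for
idempotent maps $\sigma_b$ of $I$ and $\tau_b$ of $\Lambda$. We need the following special case of
\cite[Theorem 5]{GR}; see also \cite{DR} and \cite[Section 4]{DGR}.

\begin{thm}\label{thm:GR}
Fix $(i_0,\lambda_0)\in D$ and let $o=\ol{(i_0,\lambda_0)}\in\ig{B}$. The group $H_o$ is generated by the elements
$f_{i\lambda}=o\,\ol{(i,\lambda)}\,o$. Its defining relations are $f_{i_0\lambda}=f_{i\lambda_0}=1$, together with
$f_{i\lambda}^{-1}f_{i\mu}=f_{k\lambda}^{-1}f_{k\mu}$ whenever some $b$ above $D$ satisfies one of the following:
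\begin{itemize}
\item[(a)] $\sigma_b$ fixes $i$ and $k$, and $\lambda\tau_b=\mu$;
\item[(b)] $\tau_b$ fixes $\lambda$ and $\mu$, and $\sigma_bi=k$.
\end{itemize}
The $\D$-class of $o$ is the Rees matrix semigroup $\mathcal{M}[H_o;I,\Lambda;(p_{\lambda i})]$ with
$p_{\lambda i}=f_{i\lambda}^{-1}$. Here $\ol{(i,\lambda)}=(i,f_{i\lambda},\lambda)$, and $g\in H_o$ is $(i_0,g,\lambda_0)$.
\end{thm}

If $\sigma_b$ and $\tau_b$ are constant, then $b$ contributes only trivial relations.

\subsection{Recursive presentations}

A group is \emph{recursively presented} if it has a presentation with generators $x_0,x_1,\dots$ and a recursively
enumerable (r.e.) set of relators. A subgroup of a finitely presented group is \emph{r.e.} if the set of words
representing its elements is r.e., or equivalently if it is generated by an r.e.\ set of words. Higman's theorem
\cite[Theorem 1 and its Corollary]{Hi} states that every recursively presented group embeds in a finitely presented group.

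A group is recursively presented if and only if it is isomorphic to $K/L$ for r.e.\ subgroups $L\lnor K$ of a finitely
presented group, and this group can be taken to be the free group $F_2$ on $a,b$. Indeed, enumerating $K$ and $L$
enumerates a presentation of $K/L$. Conversely, identify $x_n$ with $b^{-n}ab^n$, let $K$ be the group that these
elements freely generate, and let $L$ be the normal closure in $K$ of the relators.

We also use Mihailova's observation \cite{Mi}. If $\psi:\Phi\to Q$ maps a free group of finite rank onto a finitely
presented group, then $\{(g,h):g\psi=h\psi\}$ is a finitely generated subgroup of $\Phi\times\Phi$. It is generated by the
pairs $(z,z)$ and $(r,1)$, where $z$ runs over the free generators and $r$ over finitely many defining relators.

\section{The structure of $\ig{\cE}$ over an arbitrary biordered set}\label{sec:nf}

Throughout this section $\cE$ is any biordered set and $S=\ig{\cE}$.

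\subsection{The normal form}

For a word $w=e_1\dots e_n$ over $E$ and $i\leq j$, put $w[i,j]=\ol{e_i\dots e_j}$. We say that position $i$
\emph{absorbs} position $j$ if
$$
i\leq j\ \text{ and }\ w[i,j]\R\ol{e_i},\qquad\text{or}\qquad j\leq i\ \text{ and }\ w[j,i]\L\ol{e_i}.
$$
This depends only on the subword between the two positions. A position that absorbs all positions of $w$ is a
\emph{seed} of $w$. By (I3), $\ol{w}$ is regular exactly when $w$ has a seed.

\begin{lem}\label{lem:absorb}
Absorption is a quasi-order on the positions of $w$. The positions absorbed by a given one form an interval containing it.
\end{lem}

\begin{proof}
The second assertion is immediate. Let $i$ absorb $j$ and $j$ absorb $k$; by duality we may assume $i\leq j$. If
$i\leq k\leq j$ there is nothing to prove. If $k>j$, then $w[j,k]\R\ol{e_j}$ gives $w[i,k]\R w[i,j]\R\ol{e_i}$. If $k<i$,
then $w[k,j]\L\ol{e_j}$ gives $w[k,j]\L w[i,j]$. Choose $t\in S^1$ with $w[i,j]t=\ol{e_i}$. Multiplying on the right by
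$t$, we obtain $w[k,i]\L\ol{e_i}$.
\end{proof}

A position is \emph{maximal} if it absorbs every position that absorbs it. The maximal positions fall into \emph{maximal
classes} of mutually absorbing positions.

A sequence $(r_1,\dots,r_m)$, $m\geq 1$, of regular elements of $S$ is \emph{reduced} if no product $r_kr_{k+1}$ is
regular. A \emph{cut} of $w$ is a factorisation $w=w_1\dots w_m$ into non-empty words such that
$(\ol{w_1},\dots,\ol{w_m})$ is reduced. (These are the minimal r-factorisations of \cite{YDG}.) Every word has a cut:
start with the factorisation into letters, and merge adjacent factors for as long as some adjacent pair has a regular
product.

\begin{lem}\label{lem:cut}
A factorisation $w=w_1\dots w_m$ is a cut if and only if the factors $w_k$ have seeds $i_k$ none of which absorbs
another. In that case $w$ has exactly $m$ maximal classes, and the $k$th from the left is the set of seeds of $w_k$.
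\end{lem}

\begin{proof}
Given a cut, choose a seed $i_k$ of each $w_k$. If $i_k$ absorbed $i_l$ with $l>k$, it would absorb $i_{k+1}$ and so be a
seed of $w_kw_{k+1}$, which is impossible. The case $l<k$ is dual. Conversely, suppose that we have such seeds. A seed of
$w_kw_{k+1}$ would be absorbed by one of $i_k,i_{k+1}$, and that one would then absorb the other. So the factorisation is
a cut.

If a position $j$ in $w_l$ absorbs $i_k$, then $i_l$ absorbs $i_k$; hence $l=k$ and $j$ is a seed of $w_k$. So $i_k$ is
maximal and its class is as stated. Every position is absorbed by some $i_k$, so there are no other maximal classes.
\end{proof}

A \emph{shift} replaces two consecutive terms of a reduced sequence according to the rule
\begin{equation}\label{eq:shift}
(r\ol{a},\,s)\ \longleftrightarrow\ (r,\,\ol{a}s),\qquad\text{where } a\in E,\quad r\ol{a}\R r,\quad \ol{a}s\L s.
\end{equation}
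The new sequence has the same product. It is again reduced, because $r'r\ol{a}\R r'r$ and $\ol{a}ss'\L ss'$ for all
$r',s'\in S$.

\begin{thm}\label{thm:nf}
For any biordered set $\cE$, every element of $\ig{\cE}$ is the product of a reduced sequence. Two reduced sequences have
the same product if and only if one is obtained from the other by finitely many shifts.
\end{thm}

\begin{proof}
Existence follows from the existence of cuts. We first show that the sequences given by two cuts of one word $w$ are
connected by shifts. By Lemma \ref{lem:cut} the two cuts have the same number of factors, and there are positions
$i_1<\dots<i_m$ such that $i_k$ is a seed of the $k$th factor in both.

Suppose that the $k$th factor ends at position $c$ in the first cut $w_1\dots w_m$, and later in the second. Then
$c+1<i_{k+1}$, and position $c+1$ is absorbed by both $i_k$ and $i_{k+1}$. Write $w_{k+1}=aw'$ with $a\in E$. These two
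absorptions give $\ol{w_ka}\R\ol{w_k}$ and $\ol{aw'}\L\ol{w'}$. By Lemma \ref{lem:cut}, replacing $w_k,w_{k+1}$ by
$w_ka,w'$ produces another cut, and the change is a shift. Repeating this step, in one cut or the other, makes the two
cuts coincide.

So each word determines a shift class of reduced sequences. Let $w=uefv$ and $w'=ugv$, where $\{e,f\}$ is basic and
$g=e\cdot f$. Take a cut of $w'$ and replace this occurrence of $g$ by $ef$ inside its factor. The result is a cut of $w$
with the same sequence of values. Thus $w$ and $w'$ determine the same class, and therefore so do any two words that are
equal in $S$. Finally, every reduced sequence comes from a cut of some word.
\end{proof}

We call the terms of a reduced sequence with product $x$ the \emph{factors} of $x$. By the theorem, the following depend
only on $x$: the number of factors (the \emph{length} of $x$), the sequence of their $\D$-classes (the
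\emph{$\D$-fingerprint} of \cite{YDG}), the $\R$-class of the first factor, and the $\L$-class of the last. The regular
elements are those of length $1$.

\begin{lem}\label{lem:prod}
The following statements and their duals hold in $S$.
\begin{itemize}
\item[(1)] If $r,s$ are regular, then $rs$ is regular if and only if $rs\R r$ or $rs\L s$.
\item[(2)] If $(r_1,\dots,r_m)$ is a reduced sequence for $x$ and $t\in S^1$, then $xt$ has a reduced sequence
$$(r_1,\dots,r_{k-1},\ r_k\cdots r_mt',\ s_1,\dots,s_n),$$
where $1\leq k\leq m$, $n\geq0$, $t'\in S^1$ and $t=t's_1\cdots s_n$.
\item[(3)] If $y\leq_{\mathscr{R}}x$, then the first factors of $y$ and $x$ satisfy the same relation. In particular,
$\R$-related elements have $\R$-related first factors.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $r=\ol{u}$ and $s=\ol{v}$. A seed of $uv$ lying in $u$ gives $rs\R r$, and one lying in $v$ gives $rs\L s$. The
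converse is clear. For (2), append the letters of a word for $t$ to the given sequence, and merge adjacent terms with
regular product until the sequence is reduced. Part (3) follows from (2).
\end{proof}

Recall that $x\mathrel{\widetilde{\mathscr{R}}}y$ means that $x$ and $y$ have the same idempotent left identities, and
that $\widetilde{\mathscr{L}}$ is defined dually. A semigroup is \emph{weakly abundant} if every class of each of these
relations contains an idempotent. It satisfies the \emph{congruence condition} if they are a left and a right congruence,
respectively.

\begin{cor}
For every biordered set $\cE$, the semigroup $\ig{\cE}$ is weakly abundant and satisfies the congruence condition.
\end{cor}

\begin{proof}
Let $(r_1,\dots,r_m)$ be a reduced sequence for $x$, and let $x\rho$ be the $\R$-class of $r_1$. By
Lemma \ref{lem:prod}(3), $\ol{e}x=x$ if and only if $\ol{e}r_1=r_1$. So $\widetilde{\mathscr{R}}$ is the kernel of $\rho$,
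and each of its classes contains an idempotent.

To see that it is a left congruence, it suffices to show that $(sx)\rho=(sr_1)\rho$ for all $s\in S$. Let
$(c_1,\dots,c_n)$ be a reduced sequence for $sr_1$, so that $c_n\leq_{\mathscr{L}}r_1$. Multiply $c_n$ by $r_2,r_3,\dots$
for as long as the product stays regular. At each step we have a regular element $c\leq_{\mathscr{L}}r_{j-1}$ with $cr_j$
regular. Now $cr_j\L r_j$ would give $r_{j-1}r_j\L r_j$, which is false; so $cr_j\R c$. We therefore end with a reduced
sequence for $sx$ whose first term is $\R$-related to $c_1$. The rest is dual.
\end{proof}

\subsection{Stable biorders}

We call $\cE$ \emph{stable} if no two distinct idempotents that are comparable in the natural order are $\D$-related in
$S$. Equivalently, $S$ has no bicyclic subsemigroup. Finite biorders are stable. So is the biorder of any semigroup in
which every element has a power lying in a subgroup, since such a semigroup has no bicyclic subsemigroup either.

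\begin{lem}\label{lem:strict}
Let $\cE$ be stable. If position $j$ of a word $w=e_1\dots e_n$ absorbs position $i$, but $i$ does not absorb $j$, then
$\ol{e_j}<_{\mathscr{J}}\ol{e_i}$.
\end{lem}

\begin{proof}
We may assume $i<j$. Then $r=w[i,j]$ is regular, $r\L\ol{e_j}$, and $r\leq_{\mathscr{R}}e$, where $e=\ol{e_i}$. So
$\ol{e_j}\leq_{\mathscr{J}}e$. Suppose that $r\J e$. Choose an idempotent $f'\R r$ and put $f=f'e$; this is an idempotent
with $f\R r$ and $f\leq e$. Since $e\leq_{\mathscr{J}}f$, we can write $e=ab$ with $a\in eSf$ and $b\in fSe$. Then $ba$ is
an idempotent with $ba\D e$ and $ba\leq f\leq e$. Stability gives $f=e$. Hence $r\R e$, so that $i$ absorbs $j$, a
contradiction.
\end{proof}

\begin{pro}\label{pro:sxt}
Let $\cE$ be stable and let $(r_1,\dots,r_m)$ be a reduced sequence for $x$. If $sxt=x$ with $s,t\in S^1$, then
$sr_1\L r_1$ and $r_mt\R r_m$.
\end{pro}

\begin{proof}
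Choose words $u,v$ for $s,t$, and a word $w$ with a cut that gives $(r_1,\dots,r_m)$. Let $i_1,\dots,i_m$ be seeds of the
factors of this cut, viewed as positions of $uwv$. Call $i_k$ \emph{lost} if it is not maximal in $uwv$, and call a maximal
class of $uwv$ \emph{new} if it contains no $i_k$. The seeds that are not lost lie in distinct maximal classes. Since $uwv$
and $w$ have the same $\D$-fingerprint, Lemma \ref{lem:cut} and (I3) show that the $\D$-classes of the letters at the lost
seeds are the same, with multiplicities, as the $\D$-classes of the letters in the new classes (one letter from each).

Suppose that some seed is lost, and choose one, $i_k$, whose letter is $\J$-minimal among those of the lost seeds. It is
absorbed by a maximal position $j$, which it does not absorb. The class of $j$ is new, because no other $i_l$ absorbs
$i_k$. By Lemma \ref{lem:strict}, the letter at $j$ is strictly $\J$-below the letter at $i_k$. But it is $\D$-related to
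the letter at some lost seed, a contradiction.

So no seed is lost and no class is new. Every position of $u$ is therefore absorbed by some $i_k$, and $k=1$ by the
interval property. This gives $sr_1\L r_1$. The other relation is dual.
\end{proof}

Let $x\in S$, and choose idempotents $e,f\in S$ with $e$ $\R$-related to the first factor of $x$ and $f$ $\L$-related to
the last. Since $ex=x=xf$, the set
$$
\St(x)=\{(u,v)\in H_e\times H_f:\ ux=xv\}
$$
is a subgroup of $H_e\times H_f$. Let $K_x$ be its projection to $H_f$, and let $N_x=\{v\in H_f:(e,v)\in\St(x)\}$. Then
$N_x\lnor K_x$. For finite biorders, the next theorem is contained in \cite[Theorems 4.2 and 4.7]{Do}.

\begin{thm}\label{thm:stable}
Let $\cE$ be stable and let $(r_1,\dots,r_m)$ be a reduced sequence for $x\in\ig{\cE}$.
\begin{itemize}
\item[(1)] The $\R$-class of $x$ is $\{r_1\cdots r_{m-1}r:\ r\R r_m\}$, and dually for the $\L$-class.
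\item[(2)] $\mathscr{D}=\mathscr{J}$ in $\ig{\cE}$.
\item[(3)] $H_x=xK_x$ and $\Gamma_x\cong K_x/N_x$. In particular, $\Gamma_x$ is a divisor of $H_f$, and dually of $H_e$.
\end{itemize}
\end{thm}

\begin{proof}
(1) If $xtt'=x$, then $r_mtt'\R r_m$ by Proposition \ref{pro:sxt}, so $r_mt\R r_m$. The reverse inclusion holds because
$\R$ is a left congruence.

(2) If $y=axb$ and $x=cyd$, then $x=(ca)x(bd)$. By the same proposition, $ar_1\L r_1$ and $r_mb\R r_m$. Hence
$y=axb\L xb\R x$.

(3) If $(u,v)\in\St(x)$, then $ux=xv$ lies in $H_x$. Conversely, let $y\in H_x$. By (1), $y=r_1\cdots r_{m-1}r$ with
$r\R r_m$, and this factorisation is reduced. As $y\L x$, the dual of Lemma \ref{lem:prod}(3) gives $r\L r_m$. By Green's
Lemma, $r=r_mv$ for some $v\in H_f$, so $y=xv$. Dually $y=ux$ with $u\in H_e$, and so $v\in K_x$. Thus $K_x$ acts
transitively on $H_x=xK_x$ by right multiplication, and therefore maps onto $\Gamma_x$. As $\Gamma_x$ acts regularly, the
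kernel is the stabiliser $N_x$ of $x$.
\end{proof}

\section{Bands with prescribed groups and links}\label{sec:bands}

We now show that the groups $\St(x)$ for elements of length $2$ can be prescribed freely. In the finite case these play
the role of the vertex groups of \cite{Do}.

Call a subset $A$ of a group $G$ \emph{presenting} if $1\in A$ and $G$ is presented by the generators $A$ and those
relations $ab=c$ ($a,b,c\in A$) that hold in $G$. The set $G$ itself is presenting. If $G$ is finitely presented, then
every finite subset lies in a finite presenting subset. To see this, take a finite presentation on a generating set closed
under inverses, and words for the given elements. Let $A$ consist of $1$, the generators, and the values of all prefixes of
these words and of the relators.

Given a presenting set $A$, let $I=A\times\{0,1\}$ and $\Lambda=A\cup\{\infty\}$. We work in the semigroup of pairs
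$(\sigma,\tau)$, where $\sigma$ is a transformation of $I$ acting on the left and $\tau$ is a transformation of $\Lambda$
acting on the right. The pairs of constant maps form a rectangular band $D=I\times\Lambda$. For $a,b\in A$ with $ab\in A$,
define $t_{a,b}=(\sigma,\tau)$ by
$$
\sigma(c,0)=(b,0),\qquad \sigma(c,1)=(ab,1),\qquad c\tau=c\quad(c\in A),\qquad \infty\tau=a.
$$
These pairs form a left zero semigroup $Y$, so $B(G,A)=Y\cup D$ is a band with minimal ideal $D$. Put $i_0=(1,0)$,
$i_1=(1,1)$ and $\lambda_0=1$.

\begin{lem}\label{lem:vertex}
The presentation of Theorem \ref{thm:GR} for the $\D$-class $D$ of $B(G,A)$ defines $G$. Under this identification,
$f_{(c,\delta),\lambda}=\lambda^\delta$ for $\lambda\in A$, and $f_{(c,\delta),\infty}=c$.
\end{lem}

\begin{proof}
Only the elements of $Y$ contribute non-trivial relations. Given $f_{i\lambda_0}=f_{i_0\lambda}=1$, the relations of type
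(b) say exactly that for $\lambda\in A$ we have $f_{(c,0),\lambda}=1$, while $f_{(c,1),\lambda}=x_\lambda$ does not depend
on $c$. Put $y_c=f_{(c,0),\infty}$ and $z_c=f_{(c,1),\infty}$. The remaining relations are $x_1=y_1=1$ and, for each
$t_{a,b}$, the relation $y_b^{-1}=z_{ab}^{-1}x_a$ of type (a), that is, $z_{ab}=x_ay_b$. Taking $b=1$ and then $a=1$ gives
$z_c=x_c=y_c$. What is left is $x_{ab}=x_ax_b$.
\end{proof}

Let $\Delta$ be a graph without loops or multiple edges. A \emph{system of groups} on $\Delta$ consists of a group
$G_\alpha$ for each vertex $\alpha$, and a subgroup $W_{\alpha\beta}\leq G_\alpha\times G_\beta$ for each ordered pair of
adjacent vertices, such that $W_{\beta\alpha}=\{(v,u):(u,v)\in W_{\alpha\beta}\}$. The system is of \emph{finite type} if
$\Delta$ is finite, each $G_\alpha$ is finitely presented, and each $W_{\alpha\beta}$ is finitely generated.

\begin{thm}\label{thm:real}
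For every system of groups there is a band $B$, which is finite if the system is of finite type, with the following
properties.
\begin{itemize}
\item[(1)] There are idempotents $o_\alpha\in\ig{B}$, in distinct $\D$-classes, with $H_{o_\alpha}=G_\alpha$. The maximal
subgroups of all other $\D$-classes are free, and of finite rank if $B$ is finite.
\item[(2)] Let $\alpha_1,\dots,\alpha_m$ be a walk in $\Delta$ and let $g_k,h_k\in G_{\alpha_k}$. Then $(g_1,\dots,g_m)$ is
reduced. We have $g_1\cdots g_m=h_1\cdots h_m$ in $\ig{B}$ if and only if there are
$(u_k,v_k)\in W_{\alpha_k\alpha_{k+1}}$, $1\leq k<m$, such that
\begin{equation}\label{eq:orbit}
h_k=v_{k-1}^{-1}g_ku_k\qquad(1\leq k\leq m),
\end{equation}
where $v_0=1$ and $u_m=1$.
\end{itemize}
\end{thm}

In other words, these products multiply like a tensor category of bisets in the sense of \cite{LW}.

\begin{proof}
Choose generating sets $V_{\alpha\beta}\ni(1,1)$ of the groups $W_{\alpha\beta}$, with $V_{\beta\alpha}$ the transpose of
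$V_{\alpha\beta}$. Choose presenting sets $A_\alpha\subseteq G_\alpha$ such that
$V_{\alpha\beta}\subseteq A_\alpha\times A_\beta$. For a system of finite type, take all these sets to be finite. Let
$B_\alpha=B(G_\alpha,A_\alpha)=Y_\alpha\cup D_\alpha$.

We construct $B$ inside the direct product of the bands $B_\alpha\cup\{0\}$. The \emph{support} of an element is the set
of its non-zero coordinates, and we identify $B_\alpha$ with the set of elements of support $\{\alpha\}$. For an edge
$\alpha\beta$, $\varepsilon\in\{0,1\}$ and $(u,v)\in V_{\alpha\beta}$, let $b(\varepsilon;u,v)$ be the element of support
$\{\alpha,\beta\}$ with coordinates $(i_\varepsilon,u)\in D_\alpha$ and $(i_\varepsilon,v)\in D_\beta$. For each edge these
elements form a rectangular band $D_{\alpha\beta}=D_{\beta\alpha}$. Let $B$ be the union of $\{0\}$, all $B_\alpha$ and all
$D_{\alpha\beta}$. The support of a product is the intersection of the supports, and two distinct edges share at most one
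vertex. So $B$ is a band. Its $\D$-classes are $\{0\}$, $Y_\alpha$, $D_\alpha$ and $D_{\alpha\beta}$.

(1) The elements of $D_{\alpha\beta}$ act on $D_\alpha$ by constant maps. By Lemma \ref{lem:vertex}, the maximal subgroup
at $o_\alpha=\ol{(i_0,\lambda_0)}$ is therefore $G_\alpha$. The only elements above $D_{\alpha\beta}$ are its own, so its
group is free of rank $|V_{\alpha\beta}|-1$. The classes $Y_\alpha$ and $\{0\}$ have a single $\L$-class, so their groups
are trivial.

(2) Let $C_\alpha$ be the $\D$-class of $o_\alpha$ in $\ig{B}$, with the coordinates of Theorem \ref{thm:GR}. If
$r\in C_\alpha$ and $s\in C_\beta$ with $\alpha\neq\beta$, then $(rs)\varphi=0$. So $rs$ is not regular, by
Lemma \ref{lem:prod}(1). Hence every sequence in $C_{\alpha_1}\times\dots\times C_{\alpha_m}$ is reduced, and shifts
preserve this set of sequences.

Let $\alpha,\beta$ be adjacent. An idempotent $a$ that gives a shift \eqref{eq:shift} with $r\in C_\alpha$ and
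$s\in C_\beta$ has both $\alpha$ and $\beta$ in its support, so $a=b(\varepsilon;u,v)\in D_{\alpha\beta}$. Let
$r=(i,g,\lambda)$ and $k=(i_\varepsilon,\lambda)\in D_\alpha$. Then $ak=k$, so $\{a,k\}$ is basic, and
$r\ol{a}=r\ol{k}\,\ol{a}=r\ol{(i_\varepsilon,u)}$. A dual computation applies to $\ol{a}s$. Let us agree that all powers of
the symbol $\infty$ equal $1$. Then Lemma \ref{lem:vertex} gives
\begin{equation}\label{eq:action}
(i,g,\lambda)\,\ol{a}=(i,\ g\lambda^{-\varepsilon}u^{\varepsilon},\ u),\qquad
\ol{a}\,((c,\delta),h,\mu)=(i_\varepsilon,\ v^{\varepsilon-\delta}h,\ \mu).
\end{equation}

\emph{The condition is necessary.} Formula \eqref{eq:orbit} defines a right action of
$\prod_kW_{\alpha_k\alpha_{k+1}}$ on $\prod_kG_{\alpha_k}$. To a sequence whose $k$th term is
$((c_k,\delta_k),g_k,\lambda_k)\in C_{\alpha_k}$ we assign the tuple
$$
(g_1\lambda_1^{-\delta_2},\ g_2\lambda_2^{-\delta_3},\ \dots,\ g_{m-1}\lambda_{m-1}^{-\delta_m},\ g_m).
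$$
Consider a shift at the places $k,k+1$, with $r=(i,g,\lambda)$ and $s=((c,\delta),h,\mu)$. It affects only the entries $k$
and $k+1$ of the tuple. By \eqref{eq:action}, these entries are
$$
(g\lambda^{-\varepsilon}u^{\varepsilon-\delta},\ hz)\ \text{ for }(r\ol{a},s),\qquad
(g\lambda^{-\varepsilon},\ v^{\varepsilon-\delta}hz)\ \text{ for }(r,\ol{a}s),
$$
with the same element $z$ in both. They differ by the action of $(u,v)^{\varepsilon-\delta}$. So the orbit of the tuple is
invariant under shifts. The tuple assigned to $(g_1,\dots,g_m)$ is $(g_1,\dots,g_m)$ itself, and Theorem \ref{thm:nf}
gives \eqref{eq:orbit}.

\emph{The condition is sufficient.} It is enough to show that $uo_\beta=o_\alpha v$ for all $(u,v)\in W_{\alpha\beta}$.
The pairs with this property form the group $\St(o_\alpha o_\beta)$, so we may assume $(u,v)\in V_{\alpha\beta}$. Apply
$(r\ol{a})s=r(\ol{a}s)$ and \eqref{eq:action} with $(r,a,s)$ equal in turn to $(u,b(0;u,v),o_\beta)$,
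$(o_\alpha,b(1;u,v),o_\beta)$ and $(o_\alpha,b(1;1,1),v)$. This gives the three equalities
\[
u\,o_\beta=(i_0,u,u)\,o_\beta=o_\alpha\,(i_1,v,1)=o_\alpha\,v.\qedhere
\]
\end{proof}

Let $x=o_{\alpha_1}g_2\cdots g_{m-1}o_{\alpha_m}$ with $m\geq2$, and take $e=o_{\alpha_1}$ and $f=o_{\alpha_m}$. Applying
(2) to the equation $ux=xv$, we obtain
\begin{equation}\label{eq:St}
\St(x)=\bigl\{(u_1,v_{m-1}):\ (u_k,v_k)\in W_{\alpha_k\alpha_{k+1}}\ (k<m),\ \ u_k=g_k^{-1}v_{k-1}g_k\ (1<k<m)\bigr\}.
\end{equation}
For subgroups $L\lnor K\leq G$ we put
$$
R(K,L)=\{(u,v)\in K\times K:\ uL=vL\}.
$$
If $\St(x)=R(K,L)$, then $K_x=K$ and $N_x=L$. Biorders of bands are stable, so in that case $\Gamma_x\cong K/L$ by
Theorem \ref{thm:stable}.

\begin{cor}\label{cor:length2}
Let $L\lnor K\leq G$. There are a band $B$ and an element $x\in\ig{B}$ of length $2$, both of whose factors lie in
$\D$-classes with maximal subgroup $G$, such that $\Gamma_x\cong K/L$. If $G$ is finitely presented and $K,L$ are finitely
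generated, then $B$ can be taken to be finite.
\end{cor}

\begin{proof}
Let $\Delta$ be a single edge $\alpha\beta$, with $G_\alpha=G_\beta=G$ and $W_{\alpha\beta}=R(K,L)$, and let
$x=o_\alpha o_\beta$. The group $R(K,L)$ is generated by the pairs $(k,k)$ and $(1,l)$, where $k$ and $l$ run over
generators of $K$ and $L$.
\end{proof}

\section{The \Sch groups for finite biordered sets}\label{sec:finite}

We begin with the restrictions imposed by finiteness.

\begin{pro}\label{pro:re}
Let $\cE$ be finite and let $x\in\ig{\cE}$. Then $\St(x)$, $K_x$ and $N_x$ are r.e.\ subgroups of the finitely presented
groups $H_e\times H_f$ and $H_f$, respectively. In particular, $\Gamma_x$ is recursively presented.
\end{pro}

\begin{proof}
The groups $H_e$ and $H_f$ are finitely presented by \cite{GR}. Represent their generators, and the inverses of these, by
words over $E$. Since $\ig{\cE}$ is finitely presented, the pairs of group words $(u,v)$ with $ux=xv$ can be enumerated.
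Hence all three subgroups are r.e., and Theorem \ref{thm:stable} applies.
\end{proof}

We will show that nothing more can be said about $\St(x)$. The next lemma is a uniform version of Higman's description of
r.e.\ subgroups as benign subgroups \cite{Hi}.

\begin{lem}\label{lem:Higman}
Every finitely presented group $H$ embeds in a finitely presented group $P$ with the following property: for each r.e.\
subgroup $R\leq H$ there is $s\in P$ such that $R=\{h\in H:\ s^{-1}hs\in H\}$.
\end{lem}

\begin{proof}
Let $X_0,X_1,\dots$ be a uniform enumeration of the r.e.\ sets of words in the generators of $H$, and let $R_n$ be the
subgroup generated by $X_n$. The multiple HNN extension
$$
\pre{H,\ s_0,s_1,\dots}{s_n^{-1}ws_n=w\quad(n\geq0,\ w\in X_n)}
$$
is recursively presented, so it embeds in a finitely presented group $P$. By Britton's Lemma \cite[Section IV.2]{LS}, an
element $h\in H$ satisfies $s_n^{-1}hs_n\in H$ if and only if $h\in R_n$.
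\end{proof}

\begin{lem}\label{lem:two}
For every finitely presented group $G$ there are a finitely presented group $Q$ and finitely generated subgroups
$W_1\leq G\times Q$ and $W_2\leq Q\times G$ with the following property: for each r.e.\ subgroup $R\leq G\times G$ there
is $t\in Q$ such that
\begin{equation}\label{eq:two}
R=\{(u,v):\ (u,q)\in W_1\text{ and }(t^{-1}qt,v)\in W_2\text{ for some }q\in Q\}.
\end{equation}
\end{lem}

\begin{proof}
Let $P$ be given by Lemma \ref{lem:Higman} for $H=G\times G$. Put $Q=P\times G$ and
$$
W_1=\bigl\{\bigl(u,((u,g),g)\bigr):\ u,g\in G\bigr\},\qquad W_2=\bigl\{\bigl((h,g),g\bigr):\ h\in H,\ g\in G\bigr\}.
$$
These groups are isomorphic to $G^2$ and $G^3$, so they are finitely generated. Given $R$, take $s$ as in
Lemma \ref{lem:Higman} and let $t=(s,1)$. A pair $(u,v)$ lies in the right-hand side of \eqref{eq:two} if and only if there
is $g\in G$ with $s^{-1}(u,g)s\in H$ and $g=v$. This says that $(u,v)\in R$.
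\end{proof}

\begin{thm}\label{thm:UG}
For every finitely presented group $G$ there are a finite band $U_G$ and an idempotent $o\in\ig{U_G}$ with $H_o=G$ such
that the following hold.
\begin{itemize}
\item[(1)] Every maximal subgroup of $\ig{U_G}$ is isomorphic to $G$ or is free of finite rank.
\item[(2)] Every r.e.\ subgroup of $G\times G$ equals $\St(x)$ for some $x\in\ig{U_G}$ of length $4$ whose first and last
factors are $o$.
\item[(3)] For all r.e.\ subgroups $L\lnor K\leq G$, the group $K/L$ is the \Sch group of such an element $x$. Moreover,
$(K/L)\times\mathbb{N}$ embeds in $\ig{U_G}$, where $\mathbb{N}$ is the additive semigroup of positive integers.
\end{itemize}
\end{thm}

\begin{proof}
Take $Q,W_1,W_2$ from Lemma \ref{lem:two}, and let $\psi:\Phi\to Q$ be a surjection from a free group of finite rank. By
lifting generators, choose finitely generated subgroups $W_1'\leq G\times\Phi$ and $W_2'\leq\Phi\times G$ that $\psi$ maps
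onto $W_1$ and $W_2$. Let $\Delta$ be a triangle with vertices $\alpha,\beta,\gamma$, and put
$$
G_\alpha=G,\quad G_\beta=G_\gamma=\Phi,\quad W_{\alpha\beta}=W_1',\quad
W_{\beta\gamma}=\{(g,h):g\psi=h\psi\},\quad W_{\gamma\alpha}=W_2'.
$$
By Mihailova's observation this system is of finite type. Let $U_G$ be the finite band given by Theorem \ref{thm:real},
and let $o=o_\alpha$. Then (1) holds.

(2) Given $R$, take $t$ as in Lemma \ref{lem:two}, and choose $t'\in G_\beta$ with $t'\psi=t$. Let
$x=o_\alpha\,t'\,o_\gamma\,o_\alpha$. By \eqref{eq:St}, we have $(u,v)\in\St(x)$ if and only if there are $g,h\in\Phi$ with
$$
(u,g)\in W_1',\qquad t^{-1}(g\psi)t=h\psi,\qquad (h,v)\in W_2'.
$$
Since $W_1'$ and $W_2'$ map onto $W_1$ and $W_2$, this is equivalent to the condition in \eqref{eq:two}. So $\St(x)=R$.

(3) The subgroup $R=R(K,L)$ is r.e., and the corresponding element $x$ has $\Gamma_x\cong K/L$. The power $x^n$ has length
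$3n+1$. By \eqref{eq:St}, $\St(x^n)$ is the $n$-fold composite of the relation $R$, which is $R$. Hence every element of
$K$ commutes with $x$, and for $v,v'\in K$ we have $x^nv=x^{n'}v'$ if and only if $n=n'$ and $vL=v'L$. So
$(vL,n)\mapsto x^nv$ is the required embedding.
\end{proof}

We arrive at the principal result of the paper.

\begin{thm}\label{thm:universal}
There is a finite band $U$ such that all maximal subgroups of $\ig{U}$ are free of finite rank, and such that the
following are equivalent for a group $\Gamma$:
\begin{itemize}
\item[(i)] $\Gamma$ is a \Sch group of $\ig{U}$;
\item[(ii)] $\Gamma$ is a \Sch group of $\ig{\cE}$ for some finite biordered set $\cE$;
\item[(iii)] $\Gamma$ is recursively presented.
\end{itemize}
\end{thm}

\begin{proof}
Let $U=U_{F_2}$. Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{pro:re}. A recursively presented
group has the form $K/L$ with $L\lnor K\leq F_2$ r.e., so (iii) implies (i) by Theorem \ref{thm:UG}(3).
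\end{proof}

For example, the one semigroup $\ig{U}$ has among its \Sch groups all finite groups, the additive group of rationals, and
every finitely presented group, although it has only free subgroups. We can also settle \cite[Question 1]{Do}.

\begin{thm}\label{thm:answer}
Let $G$ be a finitely presented group. The following are equivalent for a group $\Gamma$:
\begin{itemize}
\item[(i)] there are a finite biorder $\cE$ and $x\in\ig{\cE}$ with $\Gamma_x\cong\Gamma$ such that the first or last
$\D$-class of the $\D$-fingerprint of $x$ has maximal subgroup $G$;
\item[(ii)] $\Gamma\cong K/L$ for some r.e.\ subgroups $L\lnor K\leq G$.
\end{itemize}
In particular, $K/L$ satisfies (i) whenever $K$ and $L$ are finitely generated, and so whenever $G$ is finite. There are
divisors of $F_2$ that do not satisfy (i).
\end{thm}

\begin{proof}
The equivalence follows from Proposition \ref{pro:re}, its dual, and Theorem \ref{thm:UG}(3). The group $F_2$ has
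uncountably many non-isomorphic quotients, and only countably many groups are recursively presented.
\end{proof}

The classification can be refined according to length.

\begin{thm}\label{thm:length}
Fix $m\geq1$. As $\cE$ ranges over the finite biordered sets and $x$ over the elements of $\ig{\cE}$ of length $m$, the
groups $\Gamma_x$ are exactly:
\begin{itemize}
\item[(1)] the finitely presented groups, if $m=1$;
\item[(2)] the finitely generated recursively presented groups, if $m=2$;
\item[(3)] all recursively presented groups, if $m\geq3$.
\end{itemize}
\end{thm}

\begin{proof}
Part (1) is the theorem of Gray and Ru\v skuc \cite{GR}. If $m=2$, then by \cite[Theorem 4.7]{Do} the group $\Gamma_x$ is
a quotient of a projection of a vertex group, and vertex groups are finitely generated by \cite[Theorem 3.6]{Do}.
Conversely, a finitely generated recursively presented group is a subgroup of a finitely presented group, so it occurs by
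Corollary \ref{cor:length2} with $L$ trivial. (This direction also follows from \cite[Theorem 9.2]{DGR}.)

For (3), apply Lemma \ref{lem:two} with $G=F_2$. Let $\Delta$ be a path with $m$ vertices carrying the groups
$G,Q,G,\dots,G$. Let the first two edges carry $W_1$ and $W_2$, and let the others carry the diagonal of $G\times G$. Take
$g_2=t$ and all other $g_k$ trivial. By \eqref{eq:St} and \eqref{eq:two}, every r.e.\ subgroup of $G\times G$, and in
particular every $R(K,L)$ with $K,L$ r.e., equals $\St(x)$ for an element $x$ of length $m$.
\end{proof}

\section{The \Sch groups for unstable biordered sets}\label{sec:unstable}

In this section we show that Theorem \ref{thm:stable}(3) fails completely without stability.

\begin{thm}\label{thm:unstable}
For every group $\Gamma$ there is a biordered set $\cE$ such that all maximal subgroups of $\ig{\cE}$ are trivial and
$\Gamma$ is a \Sch group of $\ig{\cE}$.
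\end{thm}

The idea is to replace the groups $G_\alpha,G_\beta$ of Section \ref{sec:bands} by free monoids of one-sided units, and
to impose the multiplication table of $\Gamma$ through shifts. The semigroups that carry these monoids are many-generator
analogues of the four-spiral semigroup \cite{BMP}.

\subsection{The construction}

The \emph{polycyclic monoid} \cite{NP} on an alphabet $\Sigma$ is the monoid with zero generated by $p_y,q_y$
($y\in\Sigma$), subject to $p_yq_y=1$ and $p_yq_{y'}=0$ for $y\neq y'$. For $u=y_1\dots y_n$ put $q_u=q_{y_1}\cdots q_{y_n}$
and $p_u=p_{y_n}\cdots p_{y_1}$. Each non-zero element is uniquely of the form $q_up_v$, where $u$ determines its
$\R$-class and $v$ its $\L$-class. The \emph{right units} $p_v$ form a free monoid, and so do the \emph{left units} $q_u$.

For a non-empty set $M$ and $k\geq1$, let $\Sigma=M\times\{1,\dots,k\}$, $I=\{*\}\cup M$ and
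$\Lambda=M\times\{0,\dots,k\}$. We read each $\lambda\in\Lambda$ as a word over $\Sigma$: it is a letter if its second
coordinate is positive, and the empty word otherwise. Define a $\Lambda\times I$ matrix over the polycyclic monoid by
$$
Q_{\lambda,*}=1,\qquad Q_{\lambda,m}=\begin{cases}q_\lambda&\text{if the first coordinate of $\lambda$ is }m,\\
0&\text{otherwise.}\end{cases}
$$
Let $T(M,k)$ consist of $0$ and the triples $(i,z,\lambda)$ with $z\neq0$. The product of $(i,z,\lambda)$ and
$(j,z',\mu)$ is $(i,zQ_{\lambda,j}z',\mu)$, which is read as $0$ if its middle entry is $0$.

\begin{lem}\label{lem:tree}
Consider the bipartite graph whose vertices are the $\R$-classes and $\L$-classes of the non-zero idempotents of
$T(M,k)$, and in which each such idempotent is an edge joining its two classes. This graph is a tree.
\end{lem}

\begin{proof}
The triple $(i,q_up_v,\lambda)$ is idempotent if and only if $p_vQ_{\lambda,i}q_u=1$. This means that either $i=*$ and
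$v=u$, or $i$ is the first coordinate of $\lambda$ and $v=\lambda u$. Direct multiplication shows that the $\R$-class of
this idempotent is labelled by $(i,u)$ and its $\L$-class by $(\lambda,v)$.

So $(*,u)$ is joined to $(m,u)$ through the vertex $((m,0),u)$. For each letter $y=(m,l)$, the vertex $(m,u)$ is joined to
$(*,yu)$ through $(y,yu)$. The remaining vertices are those $(y,v)$ for which $v$ does not begin with $y$, and each is a
leaf attached to $(*,v)$. Since every non-empty word is uniquely of the form $yu$, the graph is a tree.
\end{proof}

Now fix $\Gamma$. Let $X=\Gamma\times\mathbb{N}$, and write $[\xi]$ for the first coordinate of $\xi\in X$. Let $M$ be the
set of triples $m=(b,c,d)$ of distinct elements of $X$ with $[b][c]=[d]$. Put $T_1=T(X,1)$ and $T_2=T(M,2)$. In $T_1$ we
abbreviate $p_{(\xi,1)},q_{(\xi,1)}$ to $p_\xi,q_\xi$. In $T_2$ we write $q_{m,l}$ for $q_{(m,l)}$, so that $q_{m,0}=1$.
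Define homomorphisms $z\mapsto[z]$ to $\Gamma$, from the right units used in $T_1$ and from the left units used in $T_2$,
by
$$
[p_\xi]=[\xi],\qquad [q_{m,1}]=[c],\qquad [q_{m,2}]=[d]\qquad(m=(b,c,d)).
$$
Call $(m,\xi,k,l)$ \emph{admissible} if $m=(b,c,d)\in M$ and $(\xi,k,l)$ is one of $(c,1,0)$, $(d,2,0)$, $(b,2,1)$. In that
case
\begin{equation}\label{eq:adm}
[p_\xi][q_{m,l}]=[q_{m,k}].
\end{equation}
Let $\mathcal{A}$ be the set of the following idempotents of $T_1\times T_2$, two for each admissible quadruple:
$$
a'=\bigl((*,1,(\xi,1)),\ (*,1,(m,l))\bigr),\qquad a''=\bigl((\xi,1,(\xi,0)),\ (m,p_{(m,k)},(m,k))\bigr).
$$
Let $Z=\pre{\mathcal{A}}{a^2=a\ (a\in\mathcal{A})}$. Its elements are the non-empty words with no two equal adjacent
letters, so its only idempotents are its generators. The inclusion of $\mathcal{A}$ in $T_1\times T_2$ induces
homomorphisms $\theta_1:Z\to T_1$ and $\theta_2:Z\to T_2$. Define a subsemigroup of $T_1\times T_2\times(Z\cup\{0\})$ by
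$$
T=\{(z\theta_1,z\theta_2,z):z\in Z\}\ \cup\ (T_1\times\{0\}\times\{0\})\ \cup\ (\{0\}\times T_2\times\{0\}).
$$
We identify the three parts with $Z$, $T_1$ and $T_2$. Thus $T_1,T_2$ are ideals of $T$ with $T_1T_2=0$. Let $\cE$ be the
biorder of $T$, and let $S=\ig{\cE}$.

\subsection{The regular part}

The idempotents of $T$ are those of $T_1$, those of $T_2$, and the elements of $\mathcal{A}$. An element of
$\mathcal{A}\cup\{0\}$ is not $\R$- or $\L$-related to any other idempotent.

\begin{lem}\label{lem:trivial}
All maximal subgroups of $S$ are trivial, and $\varphi:S\to T$ is injective on regular elements.
\end{lem}

\begin{proof}
By (I2), an element of $H_{\ol{e}}$ is the product of a chain $e=e_0,e_1,\dots,e_n=e$. Take $n$ minimal. Then consecutive
terms are distinct. Also $\R$ and $\L$ alternate along the chain, since the middle one of three consecutive $\R$-related
(or $\L$-related) terms can be deleted. If $n>0$, the terms are therefore the edges of a walk without backtracking in one
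of the trees of Lemma \ref{lem:tree}, and so $e_0\neq e_n$. Hence $n=0$. By (I1), regular elements with the same image
under $\varphi$ are $\H$-related, so they are equal.
\end{proof}

From now on we denote regular elements of $S$ by their images in $T$. Fix columns $\lambda_0$ of $T_1$ and $\mu_0$ of
$T_2$, and let $o_1=(*,1,\lambda_0)$ and $o_2=(*,1,\mu_0)$. Let $\mathbf{R}$ be the $\R$-class of $o_1$ in $S$, and
$\mathbf{L}$ the $\L$-class of $o_2$. Since the tree for $T_1$ is connected, $\mathbf{R}$ meets the $\L$-class of every
non-zero idempotent of $T_1$, and dually for $\mathbf{L}$. It follows that
$$
\mathbf{R}=\{(*,z,\lambda):\ z\text{ a right unit}\},\qquad \mathbf{L}=\{(j,z',\mu_0):\ z'\text{ a left unit}\},
$$
where $\lambda$ is any column of $T_1$ and $j$ is any row of $T_2$. By Lemma \ref{lem:transfer}, for $r\in\mathbf{R}$ we
can decide whether a product $rt$ lies in $\mathbf{R}$, and if so compute it, by working in $T$. The dual holds for
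$\mathbf{L}$. We identify a right unit $z$ with $(*,z,\lambda_0)\in\mathbf{R}$, and a left unit $z'$ with
$(*,z',\mu_0)\in\mathbf{L}$; these identifications preserve products.

\subsection{Proof of Theorem \ref{thm:unstable}}

Every pair $(r,s)\in\mathbf{R}\times\mathbf{L}$ is reduced, because $(rs)\varphi=0$. Shifts preserve
$\mathbf{R}\times\mathbf{L}$, and only elements of $\mathcal{A}$ can give a shift of such a pair. We abbreviate the pair
$((*,z,\lambda),(j,z',\mu_0))$ to $\langle z,\lambda\mid j,z'\rangle$. Computing in $T$ all $r$ and $s$ with
$r\ol{a}\in\mathbf{R}$ and $\ol{a}s\in\mathbf{L}$, we find the following complete list of shifts. The idempotent $a'$ gives
\begin{align}
\langle z,(\xi,1)\mid *,z'\rangle&\longleftrightarrow\langle z,\lambda\mid *,z'\rangle,\label{eq:s1}\\
\langle z,(\xi,1)\mid m,z'\rangle&\longleftrightarrow\langle z,\lambda\mid *,q_{m,l}z'\rangle,\label{eq:s2}
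\end{align}
for every column $\lambda$. The idempotent $a''$ gives
\begin{align}
\langle z,(\xi,0)\mid m,z'\rangle&\longleftrightarrow\langle zp_\xi^\delta,(\xi,\delta)\mid m,z'\rangle,\label{eq:s3}\\
\langle z,(\xi,0)\mid *,q_{m,k}z'\rangle&\longleftrightarrow\langle zp_\xi^\delta,(\xi,\delta)\mid m,z'\rangle,\label{eq:s4}
\end{align}
for $\delta\in\{0,1\}$. Here $z$ is any right unit and $z'$ is any left unit.

\smallskip
\emph{Step 1: an invariant.} Define $\pi(\lambda,j)\in\Gamma$ as follows. For each admissible $(m,\xi,k,l)$ put
$\pi((\xi,0),m)=[q_{m,k}]$ and $\pi((\xi,1),m)=[q_{m,l}]$. This is unambiguous because the three entries of $m$ are
distinct. Put $\pi(\lambda,j)=1$ in all other cases, in particular when $j=*$. By \eqref{eq:adm}, the element
$$
[z]\,\pi(\lambda,j)\,[z']\in\Gamma
$$
attached to $\langle z,\lambda\mid j,z'\rangle$ is preserved by each of \eqref{eq:s1}--\eqref{eq:s4}. By
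Theorem \ref{thm:nf}, it depends only on the product of the pair in $S$.

\smallskip
\emph{Step 2: a copy of $\Gamma$.} Let $x=o_1o_2$. For admissible $(m,\xi,k,l)$, the shifts \eqref{eq:s1}, \eqref{eq:s4}
and \eqref{eq:s2} give
$$
\langle 1,\lambda_0\mid *,q_{m,k}\rangle\sim\langle 1,(\xi,0)\mid *,q_{m,k}\rangle\sim
\langle p_\xi,(\xi,1)\mid m,1\rangle\sim\langle p_\xi,\lambda_0\mid *,q_{m,l}\rangle,
$$
where $\sim$ denotes equality of products. That is, $xq_{m,k}=p_\xi\,x\,q_{m,l}$. So for every $m=(b,c,d)\in M$ we have
\begin{equation}\label{eq:table}
xq_{m,1}=p_cx,\qquad p_dx=xq_{m,2}=p_b\,x\,q_{m,1}=p_bp_cx.
\end{equation}
If $[d]=[d']$, there are $b,c$ such that both $(b,c,d)$ and $(b,c,d')$ lie in $M$, and then $p_dx=p_{d'}x$. We may
therefore write $x_g=p_dx$, where $g=[d]$. From \eqref{eq:table} we obtain
$$
p_b\,x_g=x_{[b]g}\quad(b\in X),\qquad\qquad x_g\,q_{m,l}=x_{g[q_{m,l}]}\quad(m\in M,\ l=1,2).
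$$
Every element of $\Gamma$ is of the form $[b]$ and of the form $[q_{m,1}]$. So the elements $x_g$, $g\in\Gamma$, are all
$\H$-related. They are distinct, because the invariant of $x_g$ is $g$.

\smallskip
\emph{Step 3: the $\H$-class.} Choose $q=q_{m,1}$ with $[q]=1$, so that $(o_1,q)$ is a reduced sequence for $x_1$. Let
$y\H x_1$. By Lemma \ref{lem:prod}(3), the first factor of $y$ lies in $\mathbf{R}$ and the last lies in $\mathbf{L}$; in
particular, neither is mapped to $0$.

Since $y\in S^1x_1$ and $(o_1q)\varphi=0$, the dual of Lemma \ref{lem:prod}(2) gives a reduced sequence for $y$ that ends
with $(s'o_1,q)$ for some $s'\in S^1$. The product of these last two factors is mapped to $0$. Now apply
Lemma \ref{lem:prod}(2) to this sequence and to $x_1\in yS^1$. As $x_1$ has length $2$, the index $k$ in that lemma is at
most $2$. If $y$ had length at least $3$, the $k$th factor of $x_1$ would be a multiple of $s'o_1q$, and so would be mapped
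to $0$. But the factors of $x_1$ lie in $\mathbf{R}$ and $\mathbf{L}$. Hence $y$ has length $2$.

Finally, write $y=x_1t$ with $t\in S^1$, and apply Lemma \ref{lem:prod}(2) once more. The first factor of $y$ is not a
multiple of $o_1q$, so $(o_1,qt)$ is a reduced sequence for $y$. Thus $qt\in\mathbf{L}$, and $qt=(*,qz',\mu_0)$ for some
left unit $z'$. It follows that $y=x_1z'=x_{[z']}$.

We have shown that $H_{x_1}=\{x_g:g\in\Gamma\}$. Right multiplication by the elements $q_{m,1}$ induces the right regular
representation of $\Gamma$ on this set. This is a transitive subgroup of the \Sch group, so $\Gamma_{x_1}\cong\Gamma$.
Together with Lemma \ref{lem:trivial}, this completes the proof. \qed

\section{Open problems}\label{sec:prob}

The band $U$ depends on Higman's theorem, and its elements act on its $\D$-classes in a fairly unrestricted way. It is
natural to ask whether identities can prevent the behaviour found in Theorem \ref{thm:universal}.

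\begin{prb}
Determine the varieties of bands that contain a finite band $B$ for which every recursively presented group is a \Sch
group of $\ig{B}$. In particular, are the \Sch groups of $\ig{B}$ free for every normal band $B$?
\end{prb}

The semigroups of Section \ref{sec:unstable} are not finitely generated. An unstable biorder is necessarily infinite, but
$\ig{\cE}$ may still be finitely presented, as the four-spiral semigroup shows. This suggests a common strengthening of
Theorems \ref{thm:universal} and \ref{thm:unstable}.

\begin{que}
Is there a biordered set $\cE$ such that $\ig{\cE}$ is finitely presented, has only trivial subgroups, and has every
recursively presented group as a \Sch group?
\end{que}

\end{document}
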